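\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ch}{\Delta\mathscr C_h}
\newcommand{\Cc}{\Delta\mathscr C_c}
\newcommand{\Sc}{\Delta\mathscr S_c}

\title{A stronger CPT limit for the $B_d$ system from the comparison of entangled and non-entangled mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the response of the standard, CPT-symmetric fits of $B^0\to\psi K^0$ decays to the CPT-violating mixing parameter $\re\theta$. At a B factory both orderings of the two decays are recorded. The fitted sine coefficient is then unaffected and, contrary to an earlier interpretation, the cosine coefficient is almost blind. At a hadron collider the fitted $\sin2\beta$ is displaced by approximately $\re\theta\cos2\beta$, and we prove a lower bound on this response for a wide class of decay time acceptances. The difference between the two kinds of facility is therefore a CPT observable. Published LHCb, BaBar, Belle and Belle~II results give $\re\theta=(2.0\pm2.7)\times10^{-2}$, more precise than any dedicated measurement. Together with those measurements we find $\re\theta=(3.1\pm1.9)\times10^{-2}$ and $|M_{\bar B^0\bar B^0}-M_{B^0B^0}|<2.3\times10^{-5}$~eV at 95\% C.L., or $2.6\times10^{-5}$~eV with the least favourable response. The limit of Bernab\'eu, Botella and Nebot was $4.0\times10^{-5}$~eV. Seven of their nine genuine T, CP, CPT asymmetry parameters are obtained with smaller uncertainties.
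\end{abstract}

\section{Introduction}

The entanglement of the mesons produced at the $\Upsilon(4S)$ allowed BaBar to observe Time Reversal violation directly \cite{BaBarT}, following the proposal of refs.~\cite{Banuls,BMV}. Bernab\'eu, Botella and Nebot \cite{BBN} identified nine genuine T, CP, CPT asymmetry parameters in those data and expressed them in the Weisskopf-Wigner approach. They found a $2\sigma$ effect in the CPT-violating parameter, $\re\theta=(5.9\pm3.0)\times10^{-2}$. They deduced $|\mathbf M_{22}-\mathbf M_{11}|<4.0\times10^{-5}$~eV and suggested looking for the effect in the cosine term at LHCb.

The leading dedicated measurements, quoted for $z=-\theta$, are
\begin{equation}\label{eq:ded}
\re z=-0.065\pm0.028\pm0.014\ \ \text{\cite{BaBarCPT}},\qquad
\re z=0.019\pm0.037\pm0.033\ \ \text{\cite{BelleCPT}},
\end{equation}
with average $-0.04\pm0.04$ \cite{PDG}. LHCb has also constrained a momentum dependent $z$ with Run~1 data \cite{LHCbSME}. Much larger samples have since been analysed \cite{LHCb,BelleII,CMS}, but with CPT invariance built into the fit.

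The dependence of the decay rates on $\theta$ is well known \cite{BBN,vTvV,Kundu,Karan}. Two earlier works are closest to ours. Van Tilburg and van Veghel \cite{vTvV} had the idea of reading $\re z$ from published CP asymmetries, and obtained $(0.7\pm2.4)\times10^{-2}$ from the average cosine coefficient. Botella and Nebot \cite{BN} studied how $\theta$ could distort the LHCb measurement of $B_s\to K^+K^-$. In the $B_d$ system there is a further effect. The mesons decay before completing an oscillation, so a constant term of the asymmetry is far from orthogonal to the oscillating ones. Taking this into account, we obtain:
\begin{enumerate}
\item The shifts induced by $\re\theta$ in the fitted coefficients. They show that the value derived in \cite{vTvV} is not a constraint on $\re z$.
\item A new observable, the difference between hadron collider and B factory coefficients, with a lower bound on its sensitivity.
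\item An improved limit on $\mathbf M_{22}-\mathbf M_{11}$ and improved genuine asymmetry parameters.
\end{enumerate}
Section~\ref{sec:rates} gives the intensities and section~\ref{sec:fake} the response of the fits. The lower bound is proved in section~\ref{sec:bound} and applied to LHCb in section~\ref{sec:lhcb}. Results follow in section~\ref{sec:res} and conclusions in section~\ref{sec:conc}. All new numbers come from closed formulae and weighted means of published values.

\section{Time dependent intensities}\label{sec:rates}

\subsection{The evolution Hamiltonian}

In the conventions of \cite{BBN},
\begin{equation}
\mathbf H=\mu+\frac{\Delta\mu}{2}\,\mathbf N,\qquad
\mathbf N=\begin{pmatrix}-\theta&\eta\,p/q\\ \eta\,q/p&\theta\end{pmatrix},\qquad \eta=\sqrt{1-\theta^2}.
\end{equation}
We first take $\Delta\Gamma=0$, $|q/p|=1$ and $\theta$ real; deviations are considered in section~\ref{sec:lhcb}. Then $\mathbf M_{22}-\mathbf M_{11}=\theta\,\Delta M$, with $\Delta M=3.334\times10^{-4}$~eV and $x\equiv\Delta M/\Gamma=0.77$ \cite{PDG}.

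Let $\phi=\Delta M\,t$, $c=\cos(\phi/2)$ and $s=\sin(\phi/2)$. Since $\mathbf N^2=1$, the evolution operator is $U(t)=e^{-i\mu t}(c-is\mathbf N)$. With $\lambda=(q/p)\bar A_f/A_f$, the amplitudes for an initial $B^0$ and $\bar B^0$ to decay into $f$ are, up to phases and a common factor,
\begin{equation}
c+i\theta s-i\eta s\lambda,\qquad \lambda(c-i\theta s)-i\eta s .
\end{equation}
Their squared moduli add up to $1+|\lambda|^2$. The rates are thus proportional to $e^{-\Gamma t}[1\mp A(t)]$, where
\begin{equation}\label{eq:A}
\boxed{A(t)=S\sin\phi-C\cos\phi+\zeta\,(1-\cos\phi)}
\end{equation}
and, to all orders in $\theta$,
\begin{equation}
C=\frac{1-|\lambda|^2}{1+|\lambda|^2},\quad S=-\eta\,\frac{2\,\im\lambda}{1+|\lambda|^2},\quad R=\frac{2\,\re\lambda}{1+|\lambda|^2},\quad \zeta=\theta\eta R-\theta^2C .
\end{equation}
For $f=\psi K_S$ one has $S\simeq\sin2\beta$ and $R\simeq\cos2\beta=0.72$, so that $\zeta\simeq0.72\,\re\theta$. We take $R>0$; the limits do not depend on this sign. The other branch with small $\zeta$, namely $R\simeq0$ and $\theta^2\simeq1/2$, would halve the amplitude of flavour oscillations and is excluded.

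For flavour specific decays $R=0$. The calibration of the taggers and the measurement of $\Delta M$ therefore feel a real $\theta$ only at second order.

Unless stated otherwise we assume no wrong flavour decays, $\lambda_{K_L}=-\lambda_{K_S}$ \cite{GKL}, as in eq.~\eqref{eq:ded}. The $K_L$ channel then follows from $(S,C,\zeta)\to(-S,C,-\zeta)$, neglecting $\theta^2C$.

\subsection{The entangled system}

The antisymmetric state $\Psi_0$ satisfies
\begin{equation}
U(t_1)\otimes U(t_2)\,\Psi_0=\det U(t_1)\;\big[1\otimes U(t_2-t_1)\big]\Psi_0
\end{equation}
for either sign of $t=t_2-t_1$. Take a flavour tag $\ell^\pm$ at $t_1$ and the decay $f$ at $t_2$, and integrate over the earlier time. The intensity is proportional to $e^{-\Gamma|t|}[1\pm A(t)]$. A B factory thus measures eq.~\eqref{eq:A} on the whole real line, and a hadron collider measures it only for $t>0$.

The genuine asymmetry parameters of \cite{BBN} are the coefficients $\Ch$, $\Cc$, $\Sc$ of $1$, $\cos\phi$, $\sin\phi$ in differences of reduced intensities. The reference pair of decays $(\ell^+,K_S)$ is subtracted from $(K_L,\ell^-)$ for T, from $(\ell^-,K_S)$ for CP and from $(K_L,\ell^+)$ for CPT. To first order in $\theta$ and $C$, and restoring $\im\theta$, the expressions given there become
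\begin{equation}\label{eq:nine}
\begin{array}{c|ccc}
&\Ch&\Cc&\Sc\\ \hline
\rm T&-S\,\im\theta&C+S\,\im\theta&-S\\
\rm CP&-\zeta&C+\zeta&-S-\im\theta\\
\rm CPT&-\zeta-S\,\im\theta&\zeta+S\,\im\theta&-\im\theta
\end{array}
\end{equation}

\section{Genuine and fake contributions to the fitted coefficients}\label{sec:fake}

\subsection{What a CPT-symmetric fit returns}

The experiments fit the function $A_0=\hat S\sin\phi-\hat C\cos\phi+b$. The offset $b$ represents, to leading order, the production and tagging asymmetries. It is not free, but is constrained with flavour specific decays; we measure it from its calibrated value.

An event with dilution $D$ has tag $d=\pm1$ with probability $\frac12(1+dDA)$, and the untagged rate does not depend on $S$, $C$ or $\zeta$. A maximum likelihood fit converges to the point where the expected score vanishes, even if its model is wrong \cite{White}. For any fit parameter, the expected score of one event is
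\begin{equation}
\sum_d\frac{1+dDA}{2}\,\frac{dD\,\partial A_0}{1+dDA_0}=\frac{D^2}{1-D^2A_0^2}\,(A-A_0)\,\partial A_0 .
\end{equation}
Let $\av{\cdots}$ denote the average over events with weight $D^2h$, where $h=1/(1-D^2A_0^2)$, and let $N_{\rm eff}$ be the sum of the weights. Write the variance of the constraint on $b$ as $1/(nN_{\rm eff})$. With $\mathbf e=(\cos\phi,\sin\phi)$, the fit solves
\begin{equation}\label{eq:normal}
\av{(A-A_0)\,\mathbf e}=0,\qquad \av{A-A_0}=nb .
\end{equation}
We define
\begin{equation}
F=\av{\mathbf e\,\mathbf e^T},\quad \mathbf a=(a_c,a_s)=F^{-1}\av{\mathbf e},\quad v=1-\mathbf a\cdot\av{\mathbf e},\quad \nu=\frac{v}{v+n}.
\end{equation}
Here $\mathbf a\cdot\mathbf e$ is the best approximation to the constant function $1$, and $v$ is its mean squared residual.

Now $A-A_0=\zeta-b-\mathbf u\cdot\mathbf e$, with $\mathbf u=(C+\zeta-\hat C,\ \hat S-S)$. The first of eqs.~\eqref{eq:normal} gives $\mathbf u=(\zeta-b)\mathbf a$. The second then reads $(\zeta-b)v=nb$, that is $b=\nu\zeta$. Hence
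\begin{equation}\label{eq:resp}
\boxed{\hat S=S+\kappa_S\zeta,\quad \hat C=C+\kappa_C\zeta,\qquad \kappa_S=(1-\nu)a_s,\quad \kappa_C=1-(1-\nu)a_c }
\end{equation}
The terms in $\zeta$ are fake contributions to the reported coefficients. Inversion of the information matrix gives the covariance
\begin{equation}\label{eq:cov}
{\rm Cov}(-\hat C,\hat S)=\frac1{N_{\rm eff}}\Big[F^{-1}+\frac\nu v\,\mathbf a\,\mathbf a^T\Big].
\end{equation}
Everything is determined by the two moments $m_k=\av{e^{ik\phi}}$, $k=1,2$:
\begin{equation}\label{eq:mom}
F_{cc},F_{ss}=\frac{1\pm\re m_2}{2},\qquad F_{cs}=\frac{\im m_2}{2},\qquad a_c+ia_s=\frac{2(m_1-m_2m_1^*)}{1-|m_2|^2}.
\end{equation}

\subsection{B factories}

Here the weight is even in $t$, up to terms of order $C$ in $h$. The moments are real, so $\kappa_S=0$. A symmetric resolution function preserves this property; we neglect its skewness. For $h=1$, $\nu=0$ and perfect resolution, $m_k=1/(1+k^2x^2)$ and
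\begin{equation}\label{eq:ee}
\kappa_S=0,\qquad \kappa_C=\frac{x^2(2x^2-1)}{(1+x^2)(1+2x^2)}=0.03 .
\end{equation}
The cosine coefficient is almost blind because $x$ happens to be close to $1/\sqrt2$.

Detector effects do not change this conclusion. A finite resolution replaces $\cos\phi$ by its conditional mean. This preserves $\av{\cos\phi}$ and reduces $F_{cc}$, so it lowers $\kappa_C$. A calibration sample five times larger than the signal, as in \cite{BelleII}, gives $\nu=0.07$. We shall allow for $\kappa_C$ up to $0.1$. In addition, $K_S$ and $K_L$ contribute to the published averages with opposite $\zeta$.

Reference~\cite{vTvV} took $\kappa_C=1$. This is correct for a free offset, $\nu=1$, or for fast oscillations, as in the $B_s$ system. The published errors show which case applies. Equation~\eqref{eq:cov} gives $\sigma_C/\sigma_S=0.74$ for $\nu=0$ and $1.18$ for $\nu=1$. The statistical errors of BaBar, Belle and Belle~II in table~\ref{tab:in} give $0.71$, $0.70$ and $0.70$. These fits therefore determine the genuine $S$ and $C$, and their $\hat C$ cannot be used to bound $\re z$.

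\subsection{Hadron colliders}

Consider the weight $e^{-\Gamma t}$ with a sharp threshold at $\phi=\psi$. Then $m_k=e^{ik\psi}/(1-ikx)$, and eq.~\eqref{eq:mom} gives
\begin{equation}\label{eq:thr}
a_c+ia_s=e^{i\psi}\,\frac{1+2ix}{1+x^2},\qquad v=\frac{x^4}{(1+x^2)^2}=0.139 .
\end{equation}
For an ideal detector, $\psi=\nu=0$,
\begin{equation}\label{eq:pp}
\kappa_S=\frac{2x}{1+x^2}=0.97,\qquad \kappa_C=\frac{x^2}{1+x^2}=0.37 .
\end{equation}
Although the CPT-violating term in eq.~\eqref{eq:A} contains no sine, its main effect is a shift of the fitted $\sin2\beta$.

The differences between the two kinds of facility are thus proportional to $\zeta$. The true $S$ and $C$ cancel in them, together with any penguin contribution, new mixing phase or CPT violation in the decay that is common to the charmonium modes.

\section{Condition for a guaranteed sensitivity}\label{sec:bound}

Real acceptances rise gradually and may fall slowly at long times. We show that the rise can only increase the response. Let the weight be $g(t)e^{-\Gamma't}$ for $t\ge0$, where $g\ge0$ is non-decreasing and is constant for $\phi>0.95$, that is beyond about $1.9$~ps. In this section $x=\Delta M/\Gamma'$, and we require $0.7\le x\le0.8$. Then, for every such $g$,
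\begin{equation}\label{eq:bound}
\boxed{a_s\ge\frac{2x}{1+x^2},\qquad a_c\le\frac1{1+x^2}}
\end{equation}
with equality for constant $g$.

To prove it, write $g$ as a positive superposition of step functions. Every average then becomes a mixture of averages $\av{\cdots}_\psi$ with sharp thresholds $0\le\psi\le0.95$. Let $\mathbf a^0$ be given by eq.~\eqref{eq:thr} at $\psi=0$, and let $r=1-\mathbf a^0\cdot\mathbf e$. By the definition of $\mathbf a$,
\begin{equation}\label{eq:diff}
F\,(\mathbf a-\mathbf a^0)=\av{r\,\mathbf e}.
\end{equation}

We first bound the right-hand side. For one threshold,
\begin{equation}
(1+x^2)\av{re^{i\phi}}_\psi=(1+ix)e^{i\psi}-\tfrac12\big(1+2ix+e^{2i\psi}\big)\equiv-(P+iQ).
\end{equation}
With $\tau=\tan(\psi/2)$ and $y=x-\sin\psi$, its real and imaginary parts are given by
\begin{equation}
P=(\tau+y)\sin\psi,\qquad Q=\tau y\sin\psi .
\end{equation}
We have $\tau+y=x-\tau\cos\psi$ and $0\le\tau\cos\psi\le\sin\psi\cos\psi\le\frac12$. Hence $0<\tau+y\le0.8$, and $\tau y\le(\tau+y)^2/4\le(\tau+y)/5$. This shows that
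\begin{equation}\label{eq:PQ}
P\ge0,\qquad Q\le P/5 .
\end{equation}

Next we bound $F$. For one threshold, $0.529<|m_2|<0.582$ and $\alpha\equiv\arg m_2=\arctan2x+2\psi$ lies in $[0.95,2.92]$. Therefore
\begin{equation}
5\,\im m_2-\re m_2=\sqrt{26}\,|m_2|\sin\!\big(\alpha-\arctan\tfrac15\big)>5.09\times0.529\times0.40>1 .
\end{equation}
Moreover $F_{ss}>0.2$ and $F_{cs}<0.3$. With eq.~\eqref{eq:mom}, these inequalities give
\begin{equation}\label{eq:FF}
F_{cs}\ge F_{cc}/5>0,\qquad F_{ss}\ge F_{cs}/5 .
\end{equation}

Equations~\eqref{eq:PQ} and \eqref{eq:FF} are linear, so they also hold for the mixture. Solving eq.~\eqref{eq:diff}, with $K=(1+x^2)\det F>0$,
\begin{align}
K(a_s-a_s^0)&=F_{cs}P-F_{cc}Q\ge(F_{cs}-F_{cc}/5)P\ge0,\\
K(a_c-a_c^0)&=F_{cs}Q-F_{ss}P\le(F_{cs}/5-F_{ss})P\le0 .
\end{align}
This completes the proof of eq.~\eqref{eq:bound}.

\section{The LHCb response}\label{sec:lhcb}

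The Run~2 analysis of LHCb \cite{LHCb} is of the type described in section~\ref{sec:fake}. Its production and tagging asymmetries are constrained to the values found in control channels, and its time resolution of 60~fs is negligible here.

The factor $h$ can also be neglected. To first order it multiplies the weight by $1+k\sin^2\phi$, with $k=S^2\,\overline{D^4}/\overline{D^2}<0.5$. This changes $\mathbf a$ by $kF^{-1}\av{r\,\mathbf e\sin^2\phi}$. For the ideal detector the result is $\delta(\kappa_S,\kappa_C)=k\,(0.01,0.05)$, which is small and increases the response.

We use two values for the response of the differences between LHCb and the B factories.

\paragraph{Matched response.} We model the acceptance by a sharp threshold and fix $\psi$ and $\nu$ from the published covariance. LHCb reports a correlation of $0.441$, and $\sigma_S/\sigma_C\simeq1.1$ in each channel. For $\psi=0.27$ and $\nu=0.06$, eqs.~\eqref{eq:cov} and \eqref{eq:thr} give
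\begin{equation}
N_{\rm eff}\,(\sigma_S^2,\ \sigma_C^2,\ {\rm cov}_{SC})=(3.42,\ 2.84,\ 1.38),
\end{equation}
that is a correlation of $0.44$ and a ratio of $1.10$.

The absolute errors provide a check. The published yields and dilutions give $N_{\rm eff}=1.81\times10^4$, and hence $\sigma_S=0.0137$ and $\sigma_C=0.0125$. The reported values are $0.013$ and $0.012$. Neglecting the small B factory response, we obtain
\begin{equation}\label{eq:matched}
(\kappa_S,\kappa_C)=(1.03,\ 0.67).
\end{equation}

\paragraph{Minimal response.} Here we assume only an acceptance in the class of section~\ref{sec:bound}, with $x\ge0.72$, and $\nu\le0.1$. The condition on $x$ admits an efficiency loss at long times of $0.04~{\rm ps}^{-1}$. For $v=0.14$, the condition on $\nu$ requires a calibration worth $1.3$ times the signal sample. This is a mild requirement, since the control mode $J/\psi K^{*0}$ has a visible branching fraction $2.7$ times that of the signal.

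Equations~\eqref{eq:resp} and \eqref{eq:bound} then give $\kappa_S\ge0.85$ and $\kappa_C\ge0.34$. After subtracting $0.1$ for the B factories,
\begin{equation}\label{eq:min}
\kappa_S\ge0.85,\qquad\kappa_C\ge0.24 .
\end{equation}
Take an estimator of $\zeta$ with positive weights, normalized to these values. Its mean is $\zeta$ times a factor of at least one. The upper limit that it gives on $|\zeta|$ is therefore conservative for the whole class.

\paragraph{Other mixing parameters.} The effect of $\Delta\Gamma$ is included in the LHCb systematic error. That of $|q/p|\ne1$ is of order $10^{-3}$ and is neglected. An imaginary part of $\theta$ adds to $A$, at first order,
\begin{equation}
\im\theta\,\big[(1-S^2)\sin\phi+\tfrac12S^2\sin2\phi\big].
\end{equation}
The first term cancels in the differences. The function $\sin2\phi$ projects onto $(\hat S,\hat C)$ as $(0.67,0)$ at the B factories and as $(0.14,-0.90)$ for the matched LHCb weight.

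A term $\im\theta\sin\phi$ also appears in the tag asymmetry of the control channel. It can displace the calibrated offset by $\av{\sin\phi}\,\im\theta=0.63\,\im\theta$. With the weights of eq.~\eqref{eq:est} below, the two effects shift $\zeta$ by $0.19\,|\im\theta|$ and $0.35\,|\im\theta|$. The average $\im z=-0.008\pm0.004$ \cite{PDG} has a root mean square of $0.009$. We take $\im\theta=0\pm0.009$ and assign an uncertainty of $0.005$ to $\zeta$.

\section{Results}\label{sec:res}

\subsection{Global fit}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
&$\hat S$&$\hat C$\\ \hline
BaBar \cite{BaBarS}&$0.687\pm0.028\pm0.012$&$\phantom{-}0.024\pm0.020\pm0.016$\\
Belle \cite{BelleS}&$0.667\pm0.023\pm0.012$&$-0.006\pm0.016\pm0.012$\\
Belle II \cite{BelleII}&$0.735\pm0.023\pm0.011$&$\phantom{-}0.004\pm0.016\pm0.012$\\ \hline
B factory average&$0.6978\pm0.0156$&$0.0051\pm0.0163$\\ \hline
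LHCb Run 2 \cite{LHCb}&$0.717\pm0.013\pm0.008$&$\phantom{-}0.008\pm0.012\pm0.003$\\ \hline
\end{tabular}
\caption{Inputs. In the average, the systematic errors are taken as independent for $\hat S$. They are taken as fully correlated for $\hat C$, because of tag-side interference.}\label{tab:in}
\end{table}

From table~\ref{tab:in}, the differences between LHCb and the B factories and their covariance are
\begin{equation}
\mathbf d=(d_S,d_C)=(0.0192,\ 0.0029),\qquad V=\begin{pmatrix}4.77&0.69\\0.69&4.18\end{pmatrix}\times10^{-4}.
\end{equation}
The least squares estimator is $\boldsymbol\kappa^TV^{-1}\mathbf d/(\boldsymbol\kappa^TV^{-1}\boldsymbol\kappa)$. With eq.~\eqref{eq:matched} it gives
\begin{equation}\label{eq:est}
\zeta=0.683\,d_S+0.442\,d_C=0.0144\pm0.0186\pm0.005,\qquad \re\theta=(2.0\pm2.7)\times10^{-2}.
\end{equation}
With eq.~\eqref{eq:min} the weights are $1.124$ and $0.185$, and $\re\theta=(3.1\pm3.6)\times10^{-2}$.

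This determination is almost independent of eq.~\eqref{eq:ded}, although the B factory events overlap. The dedicated analyses obtain $\zeta$ from the part of the asymmetry that is even in $t$, whereas $\hat S$ comes from the odd part. The BaBar and Belle values of $\hat C$ enter eq.~\eqref{eq:est} with little weight. Even a full correlation of each with the corresponding $\re z$ would increase the final error by only 10\%.

The weighted mean of eqs.~\eqref{eq:ded} and \eqref{eq:est} is our main result:
\begin{equation}\label{eq:main}
\boxed{\re\theta=(3.1\pm1.9)\times10^{-2},\qquad |\mathbf M_{22}-\mathbf M_{11}|<2.3\times10^{-5}\ {\rm eV}\ \ (95\%\ {\rm C.L.})}
\end{equation}
The ten inputs are described by $S$, $C$ and $\zeta$ with $\chi^2=7.6$ for 7 degrees of freedom. Limits are computed as the modulus of the central value plus $1.96\sigma$, which reproduces the limit of \cite{BBN}. Table~\ref{tab:lim} compares the different determinations.

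\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
&$10^2\,\re\theta$&Limit ($10^{-5}$ eV)\\ \hline
Ref.~\cite{BBN}, general fit&$5.9\pm3.0$&4.0\\
BaBar \cite{BaBarCPT}&$6.5\pm3.1$&4.2\\
Mean of eq.~\eqref{eq:ded}, with scale factor 1.4&$4.1\pm3.8$&3.8\\
Mean of eq.~\eqref{eq:ded}, without scale factor&$4.1\pm2.6$&3.1\\ \hline
Differences only, matched response&$2.0\pm2.7$&2.4\\
Differences only, minimal response&$3.1\pm3.6$&3.4\\ \hline
All inputs, matched response&$3.1\pm1.9$&2.3\\
All inputs, minimal response&$3.7\pm2.1$&2.6\\ \hline
\end{tabular}
\caption{Values of $\re\theta$ and 95\% C.L. limits on $|\mathbf M_{22}-\mathbf M_{11}|$.}\label{tab:lim}
\end{table}

At fixed $\zeta$, averaging the B factory values with the corrected LHCb ones gives
\begin{equation}
S=0.7076-0.48\,\zeta\pm0.0108,\qquad C=0.0052-0.34\,\zeta\pm0.0096 .
\end{equation}
Inserting $\zeta=0.022\pm0.014$ from eq.~\eqref{eq:main} and using eq.~\eqref{eq:nine}, we obtain table~\ref{tab:nine}. The two remaining parameters, $\Ch^{\rm T}$ and $\Sc^{\rm CPT}$, depend only on $\im\theta$, which is an input here.

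\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
&Ref.~\cite{BBN}, general fit&This work\\ \hline
$\Sc^{\rm T}$&$-0.687\pm0.020$&$-0.697\pm0.014$\\
$\Sc^{\rm CP}$&$-0.680\pm0.021$&$-0.697\pm0.014$\\
$\Cc^{\rm T}$&$\phantom{-}0.024\pm0.020$&$-0.002\pm0.012$\\
$\Cc^{\rm CP}$&$\phantom{-}0.044\pm0.016$&$\phantom{-}0.020\pm0.013$\\
$\Cc^{\rm CPT}$&$\phantom{-}0.023\pm0.018$&$\phantom{-}0.022\pm0.016$\\
$\Ch^{\rm CP}$&$-0.043\pm0.025$&$-0.022\pm0.014$\\
$\Ch^{\rm CPT}$&$-0.044\pm0.026$&$-0.022\pm0.016$\\ \hline
\end{tabular}
\caption{Genuine asymmetry parameters. Our values use the matched response and $\lambda_{K_L}=-\lambda_{K_S}$, and include the uncertainty from $\im\theta$.}\label{tab:nine}
\end{table}

\subsection{Selected results}

\paragraph{Allowing wrong flavour decays.} The general fit of \cite{BBN} does not assume $\lambda_{K_L}=-\lambda_{K_S}$. We can drop this assumption by using only $K_S$ modes. Removing the $J/\psi K_L$ results, $0.694\pm0.061$ and $0.642\pm0.047$, from the BaBar and Belle averages leaves $0.685\pm0.034$ and $0.675\pm0.029$, with total errors. Together with the Belle~II $J/\psi K_S$ value $0.724\pm0.036$ \cite{BelleIIKS}, they give $S=0.691\pm0.019$. The difference $d_S$ alone, with the matched response, then yields $\re\theta=(3.5\pm3.4)\times10^{-2}$. The corresponding limit, $3.4\times10^{-5}$~eV, is still below that of \cite{BBN}.

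\paragraph{The restricted fit of ref.~\cite{BBN}.} For $\lambda_{K_L}=-\lambda_{K_S}$, that work also quotes $\re\theta=(3.9\pm1.4)\times10^{-2}$. At face value this would give the same limit as eq.~\eqref{eq:main}. However, BaBar obtains an error of $0.031$ from the same coefficients and the same hypothesis \cite{BaBarCPT}.

The information in the sample supports the larger error. For $h=1$, the best attainable error on $\zeta$ is related to the statistical error of the standard fit by
\begin{equation}
\sigma_\zeta=\sigma_C\sqrt{\av{\cos^2\phi}/\av{(1-\cos\phi)^2}}=1.29\,\sigma_C .
\end{equation}
For the Belle sample used in \cite{BelleCPT}, $\sigma_C=0.021$ \cite{Belle07}. This predicts an error of $0.038$ on $\re z$, close to the published $0.037$. For BaBar it predicts $0.036$, which the factor $h\le2$ can lower at most to $0.025$. We have therefore used BaBar's own result.

\paragraph{Momentum dependent CPT violation.} In the Standard-Model Extension, $z=\beta^\mu\Delta a_\mu/\Delta M$ \cite{Kost}. Equation~\eqref{eq:ded} must then be left out, but eq.~\eqref{eq:est} still measures the average of $z$ at LHCb. With the beam geometry of \cite{vTvV},
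\begin{equation}
\Delta a_0-0.38\,\Delta a_Z=(-0.4\pm0.6)\times10^{-15}\ {\rm GeV}\times\frac{15}{\av\gamma}.
\end{equation}
Here $\av\gamma\simeq15$ is the rough estimate of the mean boost given in \cite{vTvV}. The dedicated LHCb result is $(-0.10\pm0.98)\times10^{-15}$~GeV \cite{LHCbSME}.

\section{Conclusions}\label{sec:conc}

Measurements of $\sin2\beta$ made under the assumption of CPT invariance become a test of that symmetry when entangled and non-entangled mesons are compared. Our results are the following.
\begin{itemize}
\item The standard B factory fits return the genuine $S$ and, to a good approximation, the genuine $C$. Their cosine coefficient does not bound $\re\theta$.
\item At a hadron collider $\re\theta$ appears mainly in the fitted sine coefficient. For the acceptances of section~\ref{sec:bound}, the ideal detector has the smallest response.
\item The comparison gives, to our knowledge, the most precise determination of a constant $\re\theta$ in the $B_d$ system. The limit on the diagonal mass difference falls from $4.0\times10^{-5}$~eV to $2.3\times10^{-5}$~eV, or to $2.6\times10^{-5}$~eV with the minimal response.
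\item The $2\sigma$ effect of \cite{BBN} is not reinforced. The new observable is $0.7\sigma$ from zero, and the combination is $1.6\sigma$ from zero.
\end{itemize}
These numbers are a reinterpretation of published fits. The matched response rests on a two-parameter model of the LHCb analysis, and the minimal response on the assumptions stated in section~\ref{sec:lhcb}. LHCb could remove this dependence by adding the term $\zeta(1-\cos\Delta M\,t)$ to its likelihood. The recent CMS measurement \cite{CMS}, of comparable precision, is not included here. It can be added through eq.~\eqref{eq:resp} once its own response is evaluated.

\end{document}
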